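# Level Sets of Smooth Densities: Minimax Rate and Effective Margin Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy with which a density level set can be estimated depends on the smoothness $\beta$ of the density and on its margin exponent $\gamma$. The plug-in rates of Rigollet and Vert (2009) are known to be minimax optimal when $\gamma\beta\le1$. In this paper, we study the remaining range $\gamma\beta>1$, which contains the regular case $\gamma=1$, $\beta>1$.

We determine the minimax exponent for all $\beta$ and $\gamma$ in every dimension $d$. The classical exponent is optimal throughout this range if and only if $d\ge4$. In lower dimensions $\gamma$ must be replaced by an effective margin exponent $\gamma^*\ge\gamma$, which is computed from finitely many linear programs. The bounds match up to constants, except for a logarithmic gap when $d=3$ and $\gamma<\gamma^*$. The main step is to show that the margin assumption improves itself for functions of two or three variables. An extension to binary classification is also given.

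## 1. Introduction

Many statistical questions ask where a function exceeds a threshold. Clusters can be defined as the components of a region of high density (Hartigan, 1975), and anomalies as the points outside such a region. In these problems an estimation error matters only if it changes the sign of the difference between the function and the threshold. The difficulty therefore depends on the size of the region where this difference is small. A basic question is: how large can that region be for a smooth function, and what rate of convergence results?

One line of work places conditions on the shape of the level set and estimates it directly (Polonik, 1995; Tsybakov, 1997). Another assumes that the function is smooth and thresholds an estimate of it (Audibert and Tsybakov, 2007; Rigollet and Vert, 2009). Both use the margin assumption of Polonik (1995) and Mammen and Tsybakov (1999).

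We follow the second line. We observe i.i.d. vectors $X_1,\dots,X_n$ with a $\beta$-Hölder density $p$ on $\mathbb R^d$, and we estimate $\Gamma_p=\{p>\tau\}$ for a given $\tau>0$. The margin assumption says that $\{0<|p-\tau|\le t\}$ has volume $O(t^\gamma)$. Rigollet and Vert (2009) proved that a plug-in estimator has excess-mass risk of order at most
$$n^{-\frac{\beta(1+\gamma)}{2\beta+d}}.\tag{1}$$
Their matching lower bound requires $\gamma\beta\le1$. The restriction arises because a bump on a flat background already violates the margin assumption when $\gamma\beta>1$. In classification, Audibert and Tsybakov (2007) reach $\gamma\beta\le d$ by removing the edges of the bumps from the support of the design. This cannot be done when the margin is measured by volume. To our knowledge, the minimax rate for general $\gamma\beta>1$ has remained unknown.

We show that (1) is not always the answer. The minimax excess-mass risk is, up to logarithmic factors,
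$$n^{-\frac{\beta(1+\gamma^*)}{2\beta+d}},\tag{2}$$
where $\gamma^*$ is the smallest number at least $\gamma$ in an explicit finite union of closed intervals. Here are three consequences.

- **Dimension four and above.** We always have $\gamma^*=\gamma$, so (1) is optimal.
- **Dimension two.** If $\beta\ge3$ and $5/6<\gamma<1$, the minimax risk is of exact order $n^{-\beta/(\beta+1)}\log n$. This is polynomially smaller than (1).
- **Dimension three.** The rate (1) is optimal for all $\gamma\le3/4$. It is not optimal if $\beta\ge7$ and $41/42<\gamma<1$.

The gaps come from the singularities of smooth functions, whose sublevel sets can shrink only at certain speeds. The closest results in analysis are the stability theorems of Karpushkin (1986, 1998) and Phong, Stein and Sturm (1999) for analytic functions of two variables. Greenblatt (2009) treats smooth perturbations in two variables, with exceptional perturbations and a neighborhood that depends on the perturbation. Varchenko (1976) showed that stability can fail in three variables. A minimax bound needs an estimate that is uniform over a Hölder ball of finite smoothness, and we prove one in both two and three variables.

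Section 2 sets up the problem and defines $\gamma^*$. Section 3 gives the upper and lower bounds, and Section 4 states the analytic result behind the upper bound. Classification is treated in Section 5. Section 6 discusses what remains open, and Section 7 contains all the proofs.

## 2. Problem Formulation

### 2.1. Notation and definitions

We write $|A|$ for the Lebesgue measure of a set, $\|x\|$ for the Euclidean norm and $B(x,r)$ for a closed ball. For a vector $v$ with nonnegative entries, $|v|=\sum_iv_i$. The coordinate vectors are $e_i$, and $\mathbf 1=(1,\dots,1)$. Constants in $C$, $\lesssim$ and $\asymp$ depend only on the fixed parameters. We put $\delta_n=n^{-\beta/(2\beta+d)}$.

### 2.2. Level sets under the margin assumption

**Definition 1 (Smoothness).** Let $\ell$ be the largest integer smaller than $\beta$. The $C^\beta$ norm $\|f\|_\beta$ is the maximum of the sup-norms of the derivatives of order at most $\ell$ and the $(\beta-\ell)$-Hölder constants of the derivatives of order $\ell$.

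**Definition 2 (Margin Assumption).** The class $\Pi=\Pi(\beta,L,\gamma,C_0)$ consists of the densities $p$ on $\mathbb R^d$ with $\|p\|_\beta\le L$ and
$$|\{0<|p-\tau|\le t\}|\le C_0t^\gamma,\qquad 0<t\le\tau/2.$$

We use the symmetric-difference loss ($j=0$) and the excess-mass loss ($j=1$),
$$D_j(G,p)=\int_{G\triangle\Gamma_p}|p-\tau|^j,\qquad j=0,1 .$$

**Remark 1.** If $\Gamma_p$ is nonempty, integration along lines gives $|\{0<|p-\tau|\le t\}|\gtrsim t^{1/(\beta\wedge1)}$. So the problem is trivial when $\gamma(\beta\wedge1)>1$. Since $\gamma\beta\le1$ is the known range, we assume from now on that
$$\beta>1,\qquad 1/\beta<\gamma\le1 .$$

For a finite, possibly empty set $S\subset\mathbb N^d\setminus\{0\}$ of exponents and $s\ge0$, let
$$\lambda(S,s)=\min\{|v|:\ v\cdot\nu\ge1\text{ for all }\nu\in S,\ \ v_i\ge s\text{ for all }i\}.$$

**Definition 3 (Effective Margin Exponent).** Let $\mathcal L_d$ be the set of all values $\lambda(S,s)$ with $0\le s\le1/\beta$. Put
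$$\mathcal A_1=\mathcal L_1,\quad \mathcal A_2=\mathcal L_2,\quad \mathcal A_3=\mathcal L_3\cup(0,3/4],\quad \mathcal A_d=(0,1]\ \ (d\ge4).$$
The effective margin exponent is $\gamma^*=\min(\mathcal A_d\cap[\gamma,1])$.

**Remark 2.** The function $\lambda(S,\cdot)$ is continuous and nondecreasing, and exponents with $|\nu|\ge\beta$ do not affect $\lambda(S,1/\beta)$. Hence $\mathcal L_d$ is the union of the finitely many intervals $[\lambda(S,0),\lambda(S,1/\beta)]$ with $S\subset\{|\nu|<\beta\}$. It contains $1$, so $\gamma^*$ is well defined. The left endpoints are inverse Newton distances, that is, log canonical thresholds of monomial ideals (Howald, 2001). Directly from the definition,
$$\lambda(S,0)+[0,k/\beta]\subset\mathcal L_d\quad\text{if $S$ involves only $d-k$ variables}.\tag{3}$$
Adjoining $2e_3$ to $S$ shows that $\frac12+\mathcal L_2\subset\mathcal L_3$ when $\beta\ge2$.

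Finally, for $0<t\le1$ let
$$\psi(t)=t^{\gamma^*}\log^\kappa(e/t),\qquad
\kappa=\begin{cases}1&\text{if }d=2,\ \gamma<\gamma^*\text{ and }1/\gamma^*\in\mathbb N,\\ 3&\text{if }d=3\text{ and }\gamma<\gamma^*,\\ 0&\text{otherwise.}\end{cases}$$
Let $\psi_-=\psi$ if $d\ne3$, and $\psi_-(t)=t^{\gamma^*}$ if $d=3$.

## 3. Minimax Rate of Convergence

The upper bound is attained by the usual plug-in rule.

*Step 1.* Take $h=n^{-1/(2\beta+d)}$ and a bounded, compactly supported kernel $K$ of order $\ell$. Compute $\hat p(x)=(nh^d)^{-1}\sum_iK((X_i-x)/h)$.

*Step 2.* Output $\hat\Gamma=\{\hat p>\tau\}$.

**Theorem 3.1 (Upper Bound).** *For $j=0,1$ and all large $n$,*
$$\sup_{p\in\Pi}\mathbb E D_j(\hat\Gamma,p)\le C\delta_n^j\psi(\delta_n).$$

No estimator can do better, apart from the logarithmic factor in dimension three.

**Theorem 3.2 (Lower Bound).** *Suppose that $L$ and $C_0$ are large enough, depending on $d,\beta,\gamma,\tau$. For $j=0,1$ and all large $n$,*
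$$\inf_{\hat G}\sup_{p\in\Pi}\mathbb E D_j(\hat G,p)\ge C^{-1}\delta_n^j\psi_-(\delta_n).$$

The two theorems give (2). Several comments are in order.

- Some condition on the constants is needed. If $L$ is small, no density in $\Pi$ reaches the level $\tau$.
- The estimator does not use $\gamma$, so it attains these rates for all margin exponents at once.
- For $d=1$ we have $\gamma^*=1/\lfloor1/\gamma\rfloor$. For $d=2,3$ the answer depends on $\beta$ as well, through the intervals in (3).
- For $j=0$, the rate of Rigollet and Vert (2009) has a logarithmic factor caused by flat parts of $p$ at level $\tau$. Such parts do not exist when $\gamma\beta>1$.

**Corollary 3.3.** *We have $\gamma^*=1$ if $d=2$, $\beta\ge3$ and $\gamma>5/6$, and also if $d=3$, $\beta\ge7$ and $\gamma>41/42$. Consequently, (1) is the minimax rate for all $\beta>1$ and $1/\beta<\gamma\le1$ if and only if $d\ge4$.*

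The numbers $5/6$ and $41/42$ are familiar as the largest log canonical thresholds below one in two and three complex variables (Kollár, 1997).

## 4. Self-Improvement of the Margin Assumption

The gain over (1) comes from the following deterministic result.

**Theorem 4.1.** *Let $d\le3$ and $\gamma\notin\mathcal A_d$. Suppose that $\|f\|_\beta\le L$ on $B(0,2)$ and that*
$$|\{x\in B(0,2):|f(x)|\le t\}|\le C_0t^\gamma,\qquad 0<t\le t_0 .$$
*Then*
$$|\{x\in B(0,1):|f(x)|\le t\}|\le C\psi(t),\qquad 0<t\le1,$$
*where $C$ depends only on $d,\beta,\gamma,L,C_0,t_0$.*

**Remark 3.** The obstruction in higher dimensions is an instability of the kind found by Varchenko (1976). For $d\ge3$ and an integer $j\ge 2$, the sublevel sets of $(\|x\|^2-\epsilon^2)^j$ have volume
$$\asymp\epsilon^{d-2}t^{1/j}+t^{d/(2j)}.\tag{4}$$
By letting $\epsilon$ depend on $n$, one can imitate every exponent in $[1/j,d/(2j)]$. These intervals cover $(0,3/4]$ when $d=3$ and $(0,1]$ when $d\ge4$.

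The proof of Theorem 4.1 follows Karpushkin's scheme of rescaling to lower-order deformations of a weighted homogeneous polynomial. Two further points are needed. The weights must exceed $1/\beta$, so that the Hölder remainder disappears under rescaling. This is where the intervals in $\mathcal L_d$ enter. We also need an invariant that strictly improves at every step. We obtain it from complex singularity theory, whose relevance to the real problem in dimension three depends on the condition $\gamma>3/4$.

## 5. Binary Classification

The same rates hold for classification when the decision boundary lies inside the support of the design. Let $\Pi_c$ be the set of laws of $(X,Y)\in[0,1]^d\times\{0,1\}$ with the following properties:

- the density of $X$ lies between fixed constants $0<\mu_-<1<\mu_+$ on the whole cube;
- $\eta(x)=\mathbb P(Y=1\mid X=x)$ extends to $\mathbb R^d$ with $\|\eta\|_\beta\le L$;
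- $\mathbb P(0<|\eta(X)-\frac12|\le t)\le C_0t^\gamma$ for all $t>0$;
- $|\eta-\frac12|\ge\frac14$ on the boundary of the cube.

Let $\mathcal E(\hat g)$ be the excess misclassification risk of a classifier $\hat g$.

**Theorem 5.1.** *If $L$ and $C_0$ are large enough, then for all large $n$,*
$$\delta_n\psi_-(\delta_n)\lesssim\inf_{\hat g}\sup_{\Pi_c}\mathbb E\,\mathcal E(\hat g)\lesssim\delta_n\psi(\delta_n).$$

The boundary condition matters. At a corner of the square, $(x_1+x_2-\epsilon)^j$ has sublevel sets of area $\asymp\epsilon t^{1/j}+t^{2/j}$, which is the behavior of (4) in dimension four.

## 6. Discussion

We have determined the minimax exponent for level sets of smooth densities over the range left by the known lower bounds. It depends on the dimension through the possible singularities of the density, as well as through the usual factor $2\beta+d$.

We have not found the exact power of the logarithm when $d=3$ and $\gamma<\gamma^*$. Our bounds place it between $0$ and $3$. We have also taken $\beta$ as known. Adaptation to $\beta$, and the corresponding questions for active learning and contextual bandits, are not addressed here.

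## 7. Proofs

### 7.1. Results used from the literature

**(E1)** If $|g^{(N)}|\ge a>0$ on an interval and $N\ge1$, then $|\{|g|\le t\}|\le C_N(t/a)^{1/N}$ (Carbery, Christ and Wright, 1999).

**(E2)** Let $\varphi_k\to\varphi$ in $L^1_{\rm loc}$ be plurisubharmonic near $0\in\mathbb C^d$. If $e^{-2(1+\epsilon)\varphi}$ is integrable near $0$ for some $\epsilon>0$, then so is $e^{-2\varphi_k}$ for large $k$ (Demailly and Kollár, 2001, Theorem 0.2). We apply this to $\varphi=\sum a_i\log\|F_i\|$ with $a_i\ge0$ and $F_i$ polynomial maps. For such $\varphi$, local integrability of $e^{-2\varphi}$ is an open condition on the $a_i$, by resolution of singularities.

**(E3)** Let $D$ be an effective $\mathbb Q$-divisor such that $(\mathbb C^3,D)$ is log canonical. The pair has finitely many log canonical centers. If one of them contains $0$, there is a unique minimal center through $0$, and it is normal at $0$ (Kawamata, 1997, Proposition 1.5 and Theorem 1.6).

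**(E4)** For a polynomial $Q$ and $u\ge0$, let $u(Q)$ be the least value of $u\cdot\nu$ over the monomials $x^\nu$ of $Q$. Suppose $Q$ has two variables and the polynomials of the compact edges of its Newton polygon have no multiple zeros in $(\mathbb C^*)^2$. Let $0<c<1$, $\theta\ge0$ and $\emptyset\ne I\subset\{1,2\}$. Then $|Q|^{-2c}\|x_I\|^{-2\theta}$ is integrable near $0\in\mathbb C^2$ if
$$|u|>c\,u(Q)+\theta\min_{i\in I}u_i\quad\text{for all nonzero rational }u\ge0 .$$
This is the standard computation on a toric resolution (Varchenko, 1976; Arnold, Gusein-Zade and Varchenko, 1988, Chapter 8).

### 7.2. Proof of Theorem 3.1

We first show that $|\{p=\tau\}|=0$. Otherwise a set of parallel lines of positive measure meets $\{p=\tau\}$ in sets of positive length. On such a line, call a point flat if $p-\tau$ and its derivatives along the line up to order $\ell$ vanish there. Every accumulation point of zeros is flat, and $p\to0$ at infinity. So there is a last flat point, and only countably many zeros follow it. Taylor's formula shows that $0<|p-\tau|\le t$ almost everywhere on an interval of length $\gtrsim t^{1/\beta}$. By Fubini's theorem this contradicts $\gamma>1/\beta$.

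Since $p$ is Lipschitz and has integral one, $\{p\ge\tau/2\}$ is covered by a bounded number of unit balls. The margin assumption (if $\gamma\in\mathcal A_d$) or Theorem 4.1 (if not) gives
$$V(t):=|\{p\ge\tau/2,\ |p-\tau|\le t\}|\lesssim\psi(t\wedge1).$$

Write $\delta=\delta_n$. The bias of $\hat p$ is $O(\delta)$ and $nh^d=\delta^{-2}$, so $\mathbb E|\hat p(x)-p(x)|^4\lesssim\delta^4$ uniformly in $x$. A point of $\hat\Gamma\triangle\Gamma_p$ satisfies $|\hat p-p|\ge|p-\tau|$. By the dyadic decomposition of Audibert and Tsybakov (2007), the region $\{p\ge\tau/2\}$ contributes at most
$$C\sum_{i\ge0}(2^i\delta)^j\,2^{-4i}\,V(2^i\delta)\lesssim\delta^j\psi(\delta).$$
For large $n$, an error in $\{p<\tau/2\}$ requires $|\hat p-\mathbb E\hat p|\ge\tau/4$. This region therefore contributes at most $C\int\operatorname{Var}\hat p\lesssim\delta^2\le\delta^j\psi(\delta)$. ∎

### 7.3. Proof of Theorem 3.2

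The first lemma provides a function whose sublevel set is as large as possible at the statistical scale.

**Lemma 7.1 (Profile).** *For every small $\delta>0$ there are $a\in[1,d+1]$ and $f:\mathbb R^d\to[-a,a]$ with $\|f\|_\beta\le C$ and $f=-a$ outside $B(0,4)$ such that $V_f(t)=|\{x\in B(0,4):|f|\le t\}|$ satisfies*
$$V_f(t)\lesssim t^\gamma\quad(t\ge\delta),\qquad V_f(\epsilon\delta)\ge C_\epsilon^{-1}\psi_-(\delta)\quad\text{for each fixed }\epsilon>0 .$$
*If $\gamma=1$, then $f$ is a fixed smooth function whose gradient does not vanish on $\{f=0\}$.*

*Construction of the alternatives.* Take $\delta=\delta_n=h^\beta$. Fix $r\le1/4$ so small that $\tau(1+f(x/r)/a)$ has integral at most $1/2$. Fix a point $e$ with $\|e\|=5$ and a smooth, compactly supported density $q\le\tau/4$ that vanishes on $B(0,2)$ and is positive on $B(e,2)$. Choose $b\in[1/2,1]$ so that
$$p_0(x)=\tau\big(1+f(x/r)/a\big)+b\,q(x)$$
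is a density.

Let $\varphi\ge0$ be smooth and supported in $(-1,1)^d$, with $\sum_{k\in\mathbb Z^d}\varphi(\cdot-k)=1$. Put $\varphi_k(x)=\varphi(x/h-k)$. Let $\mathcal K$ be the set of $k$ for which the support of $\varphi_k$ meets $\{|p_0-\tau|\le2\delta\}$. Pairing bumps as in Rigollet and Vert (2009), define
$$p_\omega(x)=p_0(x)+\delta\sum_{k\in\mathcal K}\omega_k\{\varphi_k(x)-\varphi_k(x-e)\},$$
where the $\omega_k$ are independent and uniform on $[-1,1]$. For large $n$, each $p_\omega$ is a density with $\|p_\omega\|_\beta\le C$.

*The margin assumption.* Let $V_\omega(t)=|\{|p_\omega-\tau|\le t\}|$. For $\delta\le t\le\tau/2$, Lemma 7.1 gives $V_\omega(t)\lesssim t^\gamma$. For $t\le\delta$, only points with $|p_0-\tau|\le2\delta$ matter. At each such point some $k\in\mathcal K$ has $\varphi_k(x)\ge2^{-d}$. Conditioning on the other coefficients gives $\mathbb EV_\omega(t)\lesssim(t/\delta)\delta^\gamma$. If $\gamma<1$, summing over dyadic $t$ yields
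$$\mathbb E\sup_{t\le\delta}t^{-\gamma}V_\omega(t)\lesssim1,$$
and so $\mathbb P(p_\omega\notin\Pi)\le C/C_0$. If $\gamma=1$, the perturbation has gradient $O(h^{\beta-1})=o(1)$. Then $V_\omega(t)\lesssim t$ for every $\omega$.

*Testing.* Let $\epsilon=2^{-d-2}$ and $E=\{|p_0-\tau|\le\epsilon\delta\}$, so that $|E|\gtrsim\psi_-(\delta)$. Fix $x\in E$ and choose $k$ with $\varphi_k(x)\ge2^{-d}$. With probability bounded below, $|\omega_k|\ge3/4$ and all the other coefficients active at $x$ have modulus at most $\epsilon$. On this event, $p_\omega(x)-\tau$ has the sign of $\omega_k$ and modulus at least $\epsilon\delta$.

Reversing the sign of $\omega_k$ preserves both the event and the prior. It changes the density by $O(\delta^2h^d)=O(1/n)$ in $\chi^2$ divergence. By the two-point testing bound, any $\hat G$ therefore misplaces $x$ on this event with probability bounded below. Hence
$$Z=|\{x\in E\cap(\hat G\triangle\Gamma_{p_\omega}):|p_\omega(x)-\tau|\ge\epsilon\delta\}|$$
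satisfies $\mathbb EZ\ge c_1|E|$, with $c_1>0$ independent of $C_0$. Since $Z\le|E|$, a large $C_0$ gives $\mathbb E[Z;\,p_\omega\in\Pi]\ge c_1|E|/2$. The theorem follows from $D_j\ge(\epsilon\delta)^jZ$. ∎

**Proof of Lemma 7.1.** If $\gamma^*=1$ and $\psi_-(t)=t$, take a smooth radial function that crosses zero with nonzero slope. For the other cases we use a common gluing step.

Let $g_1,\dots,g_k$ be bounded in $C^\beta$ on a unit ball, with $k\le d$ and $M=\max_j|g_j|\le1$. Let $0\le\chi\le1$ be a smooth cutoff supported in that ball and equal to one on $B(0,1/2)$. Set
$$f=\chi\sum_jb_jg_j-a(1-\chi),\qquad b_j\in[1/2,1],\quad a\in[k,k+1].$$
If $(b,a)$ is uniformly distributed and $\gamma'<1$, then $\mathbb E|f|^{-\gamma'}\lesssim M^{-\gamma'}$ at every point. So we can choose $(b,a)$ such that, on $R=\{1/4\le\|x\|\le1\}$,
$$\int_R|f|^{-\gamma'}\lesssim\int_RM^{-\gamma'}.\tag{5}$$

*Case 1: $d=2$ and $\kappa=1$.* Take $k=1$, $g_1=(x_1x_2)^{1/\gamma^*}$ and $\gamma'=\gamma$. The sublevel sets of $g_1$ have area $\asymp\psi(t)\lesssim t^\gamma$, and the right side of (5) is finite.

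In the remaining cases it suffices to treat $\gamma=\gamma^*<1$.

*Case 2: $d\ge3$ and $1/j\le\gamma\le d/(2j)$ for an integer $j\ge2$.* Take $k=1$, $\gamma'=\gamma$ and $g_1=(\|x\|^2-\epsilon_0^2)^j$, where $(8\epsilon_0)^{d-2}=\delta^{\gamma-1/j}$. Then $M\gtrsim1$ on $R$, and both bounds follow from (4) and (5).

*Case 3: $\gamma=\lambda(S,s)$ with $s\le1/\beta$.* If $s>0$, adjoin the vectors $e_i/s$ to $S$. Call a set $J$ of variables admissible if there are $v\in(0,\infty)^J$, restrictions $\nu^j$ of elements of $S$ to $J$, and numbers $\pi_j>0$ with
$$v\cdot\nu^j=1,\qquad\sum_j\pi_j\nu^j=\mathbf 1,\qquad\sum_j\pi_j=|v|=\gamma .$$
By linear programming duality, the support of a minimizer is admissible. Choose a minimal admissible $J$, of size $k$. By Carathéodory's theorem, the $\nu^j$ may be taken linearly independent. There are exactly $k$ of them, since otherwise we could move $v$ within $\{v\cdot\nu^j=1\text{ for all }j\}$ until a coordinate vanishes.

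On $\mathbb R^k$ let $g_j(y)=y^{\nu^j}$, read as $|y_i|^{1/s}$ when $\nu^j=e_i/s$. These functions are in $C^\beta$. On each orthant, the substitution $u_j=|g_j(y)|$ turns $dy$ into a constant multiple of $\prod_ju_j^{\pi_j-1}du$. Each $|y_i|$ is a product of real powers of the $u_j$. Hence $\int_{\{M\le1\}}\|y\|^{\sigma}dy<\infty$ for some $\sigma>0$. Scaling $y_i$ by $t^{v_i}$ gives
$$|\{M\le t,\ \|y\|\ge1/4\}|\lesssim t^{\gamma+\sigma\min_iv_i}.$$
So the right side of (5) is finite for some $\gamma'\in(\gamma,1)$.

On $B(0,1/2)$, the function $f$ is homogeneous of degree one for the weights $v$. Cover this ball, apart from the origin, by weighted dilates of $\{1/4\le\|y\|\le1/2\}$, with dilation parameters $\rho$ in a geometric sequence. This gives
$$|\{\|y\|\le1,\ |f|\le t\}|\lesssim\sum_\rho\rho^\gamma\,(1\wedge t/\rho)^{\gamma'}\lesssim t^\gamma .$$
The reverse bound holds for small $t$ because $|f|\lesssim t$ on the box $\{|y_i|\le t^{v_i}\}$. Finally, pull $f$ back to $\mathbb R^d$ by $y=(x_1,\dots,x_{k-1},\|(x_k,\dots,x_d)\|-2)$. Over $\{\|y\|\le1\}$ this map is smooth and preserves volumes up to constants. ∎

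### 7.4. Proof of Theorem 4.1

Throughout Sections 7.4 and 7.5, $d\le3$ and $\gamma\notin\mathcal A_d$. Put $m=\lfloor1/\gamma\rfloor$ and fix an irrational number $c\in(\gamma,\gamma^*)$. By (3), $\gamma>d/\beta$, and
$$\begin{aligned}
d=2:&\quad \tfrac1{m+1}+\tfrac1\beta<\gamma<\gamma^*\le\tfrac1m;\\
d=3:&\quad \gamma>\max\{\tfrac34+\tfrac1\beta,\ \tfrac12+\tfrac2\beta\},\ \text{ and either }\gamma^*\le\tfrac56\text{ or }\gamma>\tfrac56+\tfrac1\beta .
\end{aligned}\tag{6}$$

*Stability.* For a function $\phi>0$ on $(0,1]$, let
$$N_\phi(g;U)=\sup_{0<t\le1}|\{x\in U:|g(x)|\le t\}|/\phi(t).$$
Write $f_k\Rightarrow f$ if, on a fixed neighborhood of the point or compact set in question, the $f_k$ are bounded in $C^\beta$ and converge uniformly to $f$. The derivatives up to order $\ell$ then converge too. We call $f$ *$\phi$-stable at $z$* if there is no sequence $f_k\Rightarrow f$ with $N_\phi(f_k;U)\to\infty$ for every neighborhood $U$ of $z$.

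*Frames.* A *frame* of $f$ at $z$ consists of real-analytic local coordinates $\xi$ centered at $z$ and weights $v_i\ge1/\beta$ such that $v\cdot\nu\ge1$ for every monomial $\xi^\nu$ of the Taylor polynomial of degree $\ell$. Equivalently, $|f|=O(\rho)$ on the boxes $\{|\xi_i|\le\rho^{v_i}\}$ as $\rho\to0$. We list the weights in increasing order. The *principal part* is the sum of the Taylor terms with $v\cdot\nu=1$.

We call $f$ *good* at $z$ if every frame has $|v|\ge\gamma$. In that case every frame has $|v|\ge\gamma^*$. Indeed, if $S$ is the set of Taylor exponents, then $\lambda(S,1/\beta)$ belongs to $\mathcal L_d\cap[\gamma,\infty)$.

We call $z$ *critical* if all derivatives of $f$ of order at most $m$ (for $d\le2$) or at most $2$ (for $d=3$) vanish at $z$. If $f$ vanishes to order $N$, then $\mathbf 1/(N\wedge\beta)$ is the weight vector of a frame. So a good critical point has $N<\beta$. It has $N=3$ when $d=3$, and it cannot exist when $d=1$.

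For a weight vector $w$, put
$$\theta(w)=\frac{|w|-c}{\min_iw_i},\qquad I=\{i:w_i=w_1\},\qquad T_\rho x=(\rho^{w_i}x_i)_i .$$
Write $v\prec w$ if $\theta(v)>\theta(w)$, or if $\theta(v)=\theta(w)$ and $v/v_1$ is lexicographically smaller than $w/w_1$. Degrees of polynomials are taken with respect to $w$. Let $\mathcal G$ be the group of maps $x\mapsto(x_i+g_i(x))_i$, where the $g_i$ are real polynomials with $\deg g_i<w_i$. These maps have Jacobian one.

We need four lemmas, which are proved in Section 7.5. Let $\psi_0(t)=t^{1/m}$ for $d\le2$, and $\psi_0(t)=t^{\gamma^*}\log^2(e/t)$ for $d=3$.

**Lemma 7.2 (Localization).** *If $f$ is $\phi$-stable at every point of a compact set $K$ and $f_k\Rightarrow f$, then $\limsup_kN_\phi(f_k;K)<\infty$.*

**Lemma 7.3 (Noncritical Points).** *If $f$ is good and not critical at $z$, then $f$ is $\psi_0$-stable at $z$.*

**Lemma 7.4 (Adapted Frames).** *There is a finite set $W$ of weight vectors, each with $w_1>1/\beta$ and $|w|\ge\gamma^*$, with the following property. At a good critical point, $f$ has a frame with weights $w\in W$ whose principal part $P$ makes*
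$$|P|^{-2c}\|x_I\|^{-2\theta(w)}\ \text{ locally integrable on }\mathbb C^d\setminus\{0\}.\tag{7}$$

We call such a frame *adapted*.

**Lemma 7.5 (Deformations).** *Let $w$ and $P$ come from an adapted frame, and let $F-P$ be a real polynomial of degree less than one.*

(a) *$F$ is good at every point of $\mathbb R^d$, and $P$ has no critical point other than $0$.*

(b) *Either $F\circ\Psi=P$ for some $\Psi\in\mathcal G$, or the weights $v$ of every frame of $F$, at every point, satisfy $v\prec w$.*

**Proposition 7.6.** *If $f$ is good at $z$, then $f$ is $\psi$-stable at $z$.*

We prove the proposition first for $d\le2$ and then for $d=3$. Lemma 7.3 for $d=3$ uses the case $d=2$.

*Proof.* Since $\psi_0\lesssim\psi$, we may assume that $z$ is critical. We argue by induction on the weights $w$ of an adapted frame, in the finite ordered set $(W,\prec)$. Work in the coordinates of that frame, and suppose that $f_k\Rightarrow f$ violates stability.

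*Recentering.* For a function $g$, put $g^\rho(x)=\rho^{-1}g(T_\rho x)$ and
$$\sigma(g)=\max_{w\cdot\nu<1}|\partial^\nu g(0)|^{1/(1-w\cdot\nu)}.$$
These derivatives exist because $w_1>1/\beta$. We have $\sigma(g^\rho)=\sigma(g)/\rho$ and $\sigma(f_k)\to0$.

Let $\|\Phi\|$ be the norm of the coefficient vector of $\Phi-\mathrm{id}$. There is $b>0$ such that $\|T_\rho\Psi T_\rho^{-1}\|=O(\rho^{2b})$ as $\rho\to0$, for each $\Psi\in\mathcal G$. Choose $\Phi_k$ to minimize
$$\sigma(f_k\circ\Phi)^b+\|\Phi\|\tag{8}$$
over a small closed neighborhood of the identity in $\mathcal G$. Put $g_k=f_k\circ\Phi_k$ and $\rho_k=\sigma(g_k)$. Comparison with the identity gives $\Phi_k\to\mathrm{id}$ and $\rho_k\to0$.

Suppose that $k\to\infty$ and $\rho\to0$ with $\rho\ge\rho_k$. In $g_k^\rho$, the Taylor terms of degree below one stay bounded, those of degree one converge to $P$, and the others tend to zero. On bounded sets the Taylor remainder has $C^\beta$ norm $O(\rho^{\beta w_1-1})=o(1)$. In particular, $g_k^\rho\Rightarrow P$ if $\rho_k/\rho\to0$.

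*Shells.* Let $B_\rho=T_\rho[-1,1]^d$, and let $K$ be the closure of $B_1\setminus B_{1/2}$. By Lemmas 7.5(a) and 7.3, $P$ is $\psi_0$-stable on $K$. Hence there is $A\ge1$ such that
$$N_{\psi_0}(g_k^\rho;K)\le A\quad\text{whenever }k\ge A,\ \rho>0\text{ and }A\rho_k\le\rho\le1/A .\tag{9}$$
Otherwise, letting $A\to\infty$ would produce a sequence that contradicts Lemma 7.2.

*The inner box.* If $\rho_k=0$ for infinitely many $k$, pass to those $k$ and omit this step. Otherwise, along a subsequence, $g_k^{\rho_k}\Rightarrow F$ on bounded sets, where $F-P$ has degree below one.

Suppose that $F\circ\Psi=P$ for some $\Psi\in\mathcal G$. Then $\sigma(g_k^{\rho_k}\circ\Psi)\to0$. Replacing $\Phi_k$ by $\Phi_k\circ T_{\rho_k}\Psi T_{\rho_k}^{-1}$ lowers the first term of (8) by $(1-o(1))\rho_k^b$. It raises the second term by $O(\rho_k^{2b})$. This contradicts minimality.

By Lemma 7.5, $F$ is therefore good everywhere, and its adapted frames all have weights $v\prec w$. The induction hypothesis and Lemma 7.3 show that $F$ is $\psi$-stable everywhere. By Lemma 7.2, $N_\psi(g_k^{\rho_k};B_A)$ is eventually bounded.

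*Summation.* Decompose $B_{1/A}$ into the shells $T_\rho K$ with $\rho=2^{-i}/A\ge A\rho_k$, and a remainder contained in $B_{A\rho_k}$. The map $T_\rho$ multiplies volumes by $\rho^{|w|}\le\rho^{\gamma^*}$. So (9) gives
$$|\{x\in B_{1/A}:|g_k|\le t\}|\lesssim\sum_\rho\rho^{\gamma^*}\psi_0(1\wedge t/\rho)+\rho_k^{\gamma^*}\psi(1\wedge t/\rho_k)\lesssim\psi(t).$$
For $d=2$, the sum is geometric if $\gamma^*<1/m$ and produces one logarithm if $\gamma^*=1/m$. For $d=3$, it adds one logarithm to $\psi_0$. For large $k$, the sets $\Phi_k(B_{1/A})$ contain a fixed neighborhood of the origin. This contradicts the choice of $f_k$. ∎

To prove Theorem 4.1, suppose that functions $f_k$ satisfy its hypotheses and that $N_\psi(f_k;B(0,1))\to\infty$. Along a subsequence, $f_k\Rightarrow f$. By Fatou's lemma, $|\{x\in B(0,2):|f|<t\}|\le C_0t^\gamma$ for $t\le t_0$. A frame gives $|f|\lesssim\rho$ on a set of volume $\asymp\rho^{|v|}$, so $f$ is good at every point of $B(0,1)$. Proposition 7.6 and Lemma 7.2 now give a contradiction. ∎

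### 7.5. Proofs of the lemmas

**Proof of Lemma 7.2.** Otherwise, along a subsequence, there are $t_k$ such that $E_k=\{x\in K:|f_k|\le t_k\}$ satisfies $|E_k|/\phi(t_k)\to\infty$. Pass to a further subsequence along which the uniform distributions on $E_k$ converge weakly. If $z$ is in the support of the limit, every neighborhood of $z$ eventually contains a fixed proportion of $E_k$. So $f$ is not stable at $z$. ∎

**Proof of Lemma 7.3.** If $f(z)\ne0$, there is nothing to prove. If $d\le2$, or if $\nabla f(z)\ne0$, apply (E1) in a suitable direction and integrate over the other variables.

It remains to treat a zero of order two when $d=3$. Here $\beta>3$. We may assume that $z=0$ and $\partial_3^2f(0)\ne0$. Write $x=(x',x_3)$. Let $x_3=\zeta_k(x')$ solve $\partial_3f_k=0$, and put $g_k(x')=f_k(x',\zeta_k(x'))$. Define $\zeta$ and $g$ from $f$ in the same way. The $\zeta_k$ are bounded in $C^{\beta-1}$, and $\nabla g_k=(\nabla_{x'}f_k)(x',\zeta_k)$. Hence $g_k\Rightarrow g$, with a bound in $C^\beta$.

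Let $(\xi',v')$ be a frame of $g$, and let $\tilde\zeta$ be the Taylor polynomial of $\zeta$. On the boxes of this frame,
$$|\zeta-\tilde\zeta|\lesssim\rho^{(\beta-1)/\beta}\le\rho^{1/2}.$$
Also $|f-g|\lesssim(x_3-\zeta)^2$. So the coordinates $(\xi',x_3-\tilde\zeta)$ with weights $(v',1/2)$ form a frame of $f$. Thus $g$ is good for the exponent $\gamma-\frac12$.

Since $\frac12+\mathcal L_2\subset\mathcal L_3$, the interval $[\gamma-\frac12,\gamma^*-\frac12)$ misses $\mathcal L_2$. By Proposition 7.6 for $d=2$, $g$ is $\phi$-stable at $0$ with $\phi(t)=t^{\gamma^*-1/2}\log(e/t)$.

On a fixed interval $J$ around $0$ we have $|\partial_3^2f_k|\asymp1$, and therefore
$$|\{x_3\in J:|f_k(x',x_3)|\le t\}|\lesssim t\,(t+|g_k(x')|)^{-1/2}.$$
Integrate this over the dyadic level sets of $|g_k|$ in a small neighborhood $U'$. Since $\gamma^*\le1$, we obtain $N_{\psi_0}(f_k;U'\times J)\lesssim1+N_\phi(g_k;U')$. So stability of $g$ implies stability of $f$. ∎

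**Proof of Lemma 7.4.** Only finitely many sets $S$ of Taylor exponents can occur. For each, the possible weights form the polyhedron
$$\{1/\beta\le v_1\le\dots\le v_d,\ \ v\cdot\nu\ge1\text{ for }\nu\in S\}.$$
The lower limit of $\theta(v)$ as $|v|\to\infty$ is at least $d$, while $\theta(\mathbf 1/N)=d-cN<d$. So $\theta$ attains its minimum over all frames. Being a ratio of affine functions, it does so at a vertex $w$ of one of these polyhedra. Write $\theta=\theta(w)>0$, and let $P$ be the principal part. We have $P\neq0$ once $w_1>1/\beta$, since otherwise we could scale $w$ down and lower $\theta$.

*Step 1: $w_1>1/\beta$.* Suppose that $w_1=1/\beta$. We find $u\ge0$ that vanishes on $I$ and has $|u|>c$, such that $u\cdot\nu\le1$ whenever $w\cdot\nu=1$. Then $(1+\epsilon)w-\epsilon u$ gives a frame with smaller $\theta$ for small $\epsilon>0$, a contradiction. We use (6) and $|w|\ge\gamma$.

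- If $d=2$, then $w_2>1/(m+1)$ and $w_2>w_1$. Take $u=(0,1/m)$.
- If $d=3$ and $w_3>1/2$, take $u=e_3$.
- If $d=3$, $w_3\le1/2$ and $\gamma>5/6+1/\beta$, then $w_2>1/3>w_1$. Take $u=(0,1/2,1/2)$.
- In the remaining case, $\gamma^*\le5/6$, $w_3\le1/2$ and $w_2+w_3>3/4$. Thus $w_2>\max\{1/4,w_1\}$ and $w_3>3/8$. If $w\cdot\nu=1$, then $(\nu_2,\nu_3)$ dominates none of $(4,0),(2,1),(1,2),(0,3)$. Take $u=(0,1/3,1/2)$.

It follows that the vertex $w$ is rational. We let $W$ be the finite set of all vertices with $w_1>1/\beta$ and $|w|\ge\gamma^*$.

*Step 2: a variational inequality.* Any $d$ real $w$-homogeneous polynomials with independent linear parts form new coordinates, and with the same weights they give a new frame. We call this a homogeneous change. In any such coordinates and for any $u\ge0$, the weights $(w+\epsilon u)/(1+\epsilon u(P))$ give a frame for small $\epsilon$. Minimality of $\theta$ yields
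$$|u|\ge c\,u(P)+\theta\min_{i\in I}u_i .\tag{10}$$

Put $M=m+1$ if $d=2$ and $M=2$ if $d=3$. Taking $u=\mathbf 1$ shows that $P$ vanishes at $0$ to order less than $2M$. An irreducible factor of multiplicity at least $M$ is therefore unique, hence real, and has order one. Make it a coordinate $x_i$. Then (10) with $u=e_i$ gives $1\ge cM$, which is false. So there is no such factor.

For $d=2$, the branches of $P$ are smooth and disjoint away from $0$, and $cm<1$. Thus $|P|^{-2c}$ is locally integrable there. For $d=3$, we have shown that $P$ is reduced.

*Step 3: integrability of $|P|^{-2c}$ away from $0$ when $d=3$.* We first record a normal form along a coordinate axis. Call the axis variable $s$ and the other variables $y,z$, with $w_y\le w_z$. Put $Q(y,z)=P(1,y,z)$. By homogeneity, near a nonzero point of the axis, $P$ is a unit times $Q$ in suitable local coordinates.

Suppose that $Q$ has order two and its quadratic part is a square involving both variables. Homogeneity forces the corresponding part of $P$ to be a multiple of $s^l(z+a s^ey)^2$, with $a$ real and $l,e\ge0$ integers. Replacing $z$ by $z+as^ey$ makes it a monomial. So we may assume that a degenerate quadratic part is a monomial.

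Now suppose that the least log canonical threshold $c'$ of $P$ on $\mathbb C^3\setminus\{0\}$ is at most $c$. Since $c'<|w|$, summation over dyadic shells shows that $|P|^{-2c''}\|x\|^{-2\epsilon}$ is integrable near $0$ for a fixed $\epsilon>0$ and all $c''<c'$. Thus $(\mathbb C^3,c'\operatorname{div}P)$ is log canonical and $\{0\}$ is not a center.

The finitely many centers are invariant under $T_\rho$, so they contain $0$. Let $Z$ be the minimal center given by (E3). It is not a surface, because $P$ is reduced and $c'<1$. So $Z$ is a curve. It is smooth at $0$ by normality, and it is invariant under complex conjugation by uniqueness. Its ideal is therefore generated by real homogeneous polynomials, two of which have independent linear parts. After a homogeneous change, $Z$ is an axis and $Q$ has threshold $c'<1$. In particular, $Q$ is neither smooth nor a node.

Apply (10) with $u$ equal to zero on the axis variable. If $Q$ has order at least three, the weights $(1,1)$ give $2\ge3c$, which is false. So the quadratic part of $Q$ is a multiple of $z^2$, after possibly exchanging the names $y$ and $z$. If $y^3$ is absent, the weights $(1/4,1/2)$ give $c\le3/4$, which is false. If $y^3$ is present, $Q$ is a cusp, and $c\ge c'=5/6$. The weights $(1/3,1/2)$ give $c\le5/6$. This is impossible because $c$ is irrational.

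Hence $|P|^{-2c}$ is locally integrable away from $0$. Since $c>3/4$, along any axis the germ $Q$ is a unit, is smooth, or is a node or a cusp.

*Step 4: the factor $\|x_I\|^{-2\theta}$.* Only nonzero points with $x_I=0$ remain, so we may assume $|I|<d$.

Suppose first that $I=\{1\}$, and write $P=x_1^aP'$ with $x_1\nmid P'$. By (10), $ca+\theta\le1$. Equality would force $|w|=w_1$, because $c$ is irrational and $w$ is rational. So $ca+\theta<1$. This proves (7) for $d=2$.

For $d=3$, it also proves (7) wherever $x_1P'$ has normal crossings. The other points of $\{x_1=0\}\setminus\{0\}$ lie on repeated factors of $P'(0,x_2,x_3)$. Such a factor is $x_2$ or has the form $x_3^q-a'x_2^{q'}$. If $q\ge2$ or $a'$ is not real, then $P'(0,x_2,x_3)$ has degree at least $4w_3$. This gives $|w|\le3w_3\le3/4$, which is false. So a homogeneous change that fixes $x_1$ puts the point on an axis. If $|I|=2$, the points with $x_I=0$ already lie on an axis.

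It remains to check (7) along an axis contained in $\{x_I=0\}$. The normal form of Step 3 preserves $\|x_I\|$ up to constants. In that form a unit, a smooth germ, a node and a cusp all satisfy the nondegeneracy condition of (E4). So it suffices to show that (10) is strict for nonzero rational $u$ that vanish on the axis variable.

First note that $w_1\le1/3$, since $P$ has order three, and that $\theta\le\theta(\mathbf 1/3)=3-3c$. If $|w|\ge1$, these inequalities force $w=\mathbf 1/3$, contrary to $|I|<3$. Thus $|w|<1$ and $w_1<1/3$.

Suppose that equality holds in (10). Irrationality of $c$ gives
$$\min_{i\in I}u_i=w_1u(P),\qquad|u|=|w|\,u(P).$$
Normalize so that $u(P)=1$. One variable of $Q$, say $y$, then has weight $w_1<1/3$, and the two weights add up to $|w|<1$. So $Q$ contains none of the monomials $1,y,y^2,y^3,z,yz$. It is then not a unit, a smooth germ, a node or a cusp. This contradicts Step 3. ∎

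**Proof of Lemma 7.5.** If $P$ has order $N$ at a nonzero point, it has order $N$ along a curve, by homogeneity. Integrability of $|P|^{-2c}$ then requires $cN<d-1$. So the point is not critical.

Let $(\xi,v)$ be a frame of $F$ at some point. Translations belong to $\mathcal G$ and preserve the form of $F$, so we may take this point to be $0$. For an analytic germ $g$, let $v(g)$ be the least $v$-weight in its expansion in $\xi$. Then $v(F)\ge1$. We compare $v$ with $w$ by passing to top-degree parts, a standard device for thresholds (see, for example, de Fernex, Ein and Mustaţă, 2004).

Let $g\ne0$ be a real polynomial with top-degree part $\hat g$. Let $\epsilon\ge0$ be small, depending on $g$, and let $0\le a<\theta(w)-\epsilon\deg g/w_1$. By (7), openness and Hölder's inequality,
$$|P|^{-2c}\|x_I\|^{-2a}|\hat g|^{-2\epsilon}$$
is locally integrable away from $0$. Since $c+aw_1+\epsilon\deg g<|w|$, summation over shells shows that it is integrable near $0$ as well.

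As $\rho\to0$, we have $\rho F\circ T_\rho^{-1}\to P$ and $\rho^{\deg g}g\circ T_\rho^{-1}\to\hat g$. Apply (E2) and undo the scaling. We find that $|F|^{-2c}\|x_I\|^{-2a}|g|^{-2\epsilon}$ is integrable near $0\in\mathbb C^d$.

The polydisc $\{|\xi_i|\le\rho^{v_i}\}$ has volume $\asymp\rho^{2|v|}$. On it, $|F|\lesssim\rho$, $\|x_I\|\lesssim\rho^{v_1}$ and $|g|\lesssim\rho^{v(g)}$. Therefore $c+av_1+\epsilon v(g)\le|v|$. Letting $a$ increase to its upper limit gives
$$\theta(v)\ge\theta(w)+\epsilon\Big(\frac{v(g)}{v_1}-\frac{\deg g}{w_1}\Big).\tag{11}$$
With $\epsilon=0$ we get $\theta(v)\ge\theta(w)>0$. Thus $|v|>c>\gamma$, which completes (a).

For (b), suppose that $v\prec w$ fails. Then $\theta(v)=\theta(w)$, and (11) gives
$$v(g)/v_1\le\deg g/w_1\quad\text{for every polynomial }g\neq0.\tag{12}$$
So for each $u>0$, the natural linear map
$$\{g:\deg g<uw_1\}\longrightarrow\{\text{germs}\}/\{g:v(g)\ge uv_1\}\tag{13}$$
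is injective. Comparing dimensions, there are at least as many monomials of $(v/v_1)$-weight below $u$ as of $(w/w_1)$-weight below $u$.

If the two normalized vectors first differ at an index $i$ with $v_i/v_1>w_i/w_1$, this fails for $u=v_i/v_1$. The opposite inequality at the first difference would give $v\prec w$. Hence $v/v_1=w/w_1$, and $\theta(v)=\theta(w)$ yields $v=w$.

The two spaces in (13) now have equal dimension, so the map is onto. Taking $u=w_i/w_1$, we find polynomials $g_i$ with $\deg g_i<w_i$ and $v(x_i+g_i)\ge w_i$. Let $\Phi=(x_i+g_i)_i\in\mathcal G$. The polynomial $F-P\circ\Phi$ has degree less than one, while $v(F-P\circ\Phi)\ge1$. By (12), it is zero. Thus $F\circ\Phi^{-1}=P$. ∎

### 7.6. Proofs of Corollary 3.3 and Theorem 5.1

**Proof of Corollary 3.3.** Suppose that $\lambda(S,s)<1$, with $s\le1/\beta$, and order a minimizer $v$ increasingly. Denote the variables by $x,y,z$. In each case we exhibit a feasible weight vector with a small sum.

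If $d=2$, then $S$ contains none of $x,y,x^2,xy$. So $(1/3,1/2)$ is feasible when $\beta\ge3$, and $\lambda(S,s)\le5/6$.

Let $d=3$ and $\beta\ge7$. If $z^2\notin S$, then $S$ has no monomial of degree at most two, and none of $x^3,x^2y,x^2z,xy^2,xyz$. So $(1/4,1/3,3/8)$ is feasible, with sum $23/24$.

If $z^2\in S$, then $v_1+v_2<1/2$. Let
$$S'=\{(i,j):(i,j,0)\in S\}\cup\{(2i,2j):(i,j,1)\in S\}.$$
Every element of $S'$ satisfies $iv_1+jv_2>2v_1+2v_2$. If $(0,3)\in S'$, then $v_2>2v_1$. In that case $j=0,1,2$ require $i\ge7,5,3$ respectively, and $(1/7,1/3,1/2)$ is feasible, with sum $41/42$. If $(0,3)\notin S'$, then $j=0,1,2,3$ require $i\ge5,4,3,1$. In that case $(1/5,4/15,1/2)$ is feasible, with sum $29/30$.

This proves the two gaps. The last assertion follows from Theorems 3.1 and 3.2 and the formula for $\gamma^*$ when $d=1$. ∎

**Proof of Theorem 5.1.** The set $\{|\eta-\frac12|\le\frac18\}$ stays a fixed distance from the boundary of the cube. It is therefore covered by a bounded number of balls of fixed radius whose doubles lie in the cube. The argument of Section 7.2 shows that $|\{\eta=\frac12\}|=0$ and that $\mathbb P(|\eta(X)-\frac12|\le t)\lesssim\psi(t)$.

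By Theorem 3.2 of Audibert and Tsybakov (2007), a local polynomial estimator satisfies
$$\mathbb P(|\hat\eta(x)-\eta(x)|\ge t)\le Ce^{-t^2/(C\delta_n^2)}$$
for all $t>0$ and almost every $x$. The excess risk is the integral of $|2\eta-1|$ over the set where the classifier disagrees with the Bayes rule. The dyadic sum of Section 7.2 gives the upper bound.

For the lower bound, let $X$ be uniform and let $x_0$ be the center of the cube. Take
$$\eta_\omega(x)=\tfrac12+\frac{f(10(x-x_0))}{4a}+\delta_n\sum_{k\in\mathcal K}\omega_k\varphi_k(x),$$
where $f$ is given by Lemma 7.1 and $\mathcal K$ is defined as in Section 7.3, with level $\frac12$. Reversing one sign again costs $O(1/n)$ in $\chi^2$ divergence. The margin and testing arguments of Section 7.3 apply unchanged. ∎
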